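\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Pol}{\mathcal{P}}
\newtheorem{Trm}{Theorem}
\newtheorem{trma}{Theorem}
\newtheorem{Def}{Definition}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\newtheorem{Sup}{Assumption}
\newtheorem{Supp}{Assumption}
\theoremstyle{definition}
\newtheorem{Rem}{Remark}
\renewcommand{\thetrma}{\Alph{trma}}
\renewcommand{\theSupp}{\Alph{Supp}}

\title{Entropy numbers of embeddings of function spaces on sets with
tree-like structure: a short proof in the limiting case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

In \cite[Theorem 1]{V} Vasil'eva proved the bound $O(n^{1/q-1/p})$ for the
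entropy numbers of embeddings of function spaces on sets with tree-like
structure, in a limiting case that had been left out of \cite{V0}. Her upper
estimates for weighted Sobolev spaces and for summation operators in \cite{V}
all come from this theorem. Here we give a short elementary proof of it, under
slightly weaker hypotheses.

We use the usual dyadic entropy numbers (see \cite{CS}). The closed unit ball
of a normed space $Y$ is denoted by $B_Y$.

\begin{Def}
For $K\subset Y$ and $n\in\N$, the number $e_n(K)$ is the infimum of all
$\varepsilon>0$ such that $2^{n-1}$ translates of $\varepsilon B_Y$ cover $K$.
For a bounded linear operator $T:X\to Y$ we put $e_n(T)=e_n(T(B_X))$.
\end{Def}

Birman and Solomyak \cite{BS} bounded the entropy of Sobolev balls by means of
piecewise polynomials on partitions adapted to the function, subdividing a cube
whenever it carries too much of the norm. Cohen, Dahmen, Daubechies and DeVore
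\cite{CDDD} treated Besov balls in a similar spirit, by thresholding and
counting trees.

Carl \cite{C} estimated entropy numbers by Kolmogorov widths. Temlyakov
\cite{T98} (see also \cite[(1.4)]{T13}) showed that the estimate survives if
each element may choose its $n$-dimensional approximating subspace from a fixed
family of exponentially many.

Lifshits \cite{L} and Lifshits and Linde \cite{LL} settled the critical case for
summation operators on trees acting from $l_1$. They call a part of the tree
heavy when its mass exceeds its level divided by $n$, and show that only
$2^{O(n)}$ configurations of heavy parts can occur. Each configuration gives an
approximating operator, whose entropy numbers are then estimated.

The only earlier proof of our theorem known to us is the one in \cite{V}. It
carries the scheme of Lifshits over to $p>1$. The levels of the tree are split
into three ranges, adapted partitions are built and counted in the middle
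range, and the resulting operators are expanded along further chains of
partitions. That proof relies on Sch\"utt's theorem \cite{S}, on a theorem of
K\"uhn, Leopold, Sickel and Skrzypczak \cite{KLSS}, and on several lemmas from
Vasil'eva's previous papers.

We keep the idea of counting adapted partitions, which is due to the papers
just cited, but attach to a partition a subspace instead of an operator. By
Temlyakov's inequality, whose short proof is included, it then suffices to
build one partition for each function and each $n$. Partitions for different
$n$ need not be related, and the levels need not be split into ranges. A single
threshold governs the whole construction. The only fact about entropy that we
take for granted is the volume bound for a finite-dimensional ball.

The entire proof is in \S 2. The other two sections are supplements. In \S 3
we give a short verification of the hypotheses for the weights considered in
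\cite{V}, and in \S 4 we recover the two-sided estimates for summation
operators.

\section{The upper estimate for embeddings of function spaces on sets with
tree-like structure}

We begin with the setting of \cite{V}.

Let $(\Omega,\Sigma,{\rm mes})$ be a measure space. Partitions are measurable
and at most countable, and null sets are disregarded. We write $|Z|$ for the
cardinality of $Z$, $\chi_E$ for the indicator of $E$, and $\log$ for $\log_2$.

Let $\A$ be a tree with root $\xi_0$ in which every vertex has at most $c_1$
children. We identify $\A$ with its vertex set, denote the graph distance by
$\rho$, and write $\eta\le\xi$ if $\eta$ lies on the path from $\xi_0$ to
$\xi$. A subtree is a non-empty connected set of vertices, and its root is its
minimal vertex. A partition $\{\hat F(\xi)\}_{\xi\in\A}$ of $\Omega$ is given.
For $\D\subset\A$ we put $\Omega_\D=\bigcup_{\xi\in\D}\hat F(\xi)$.

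Let $1\le p<q<\infty$, and let $X_p(\Omega)\subset Y_q(\Omega)$ be linear spaces
of real measurable functions. For $E\in\Sigma$, their restrictions to $E$ form a
seminormed space $X_p(E)$ and a Banach space $Y_q(E)$, both trivial if $E$ is
null. The set functions
$$
E\mapsto\|f\|^p_{X_p(E)}\quad(f\in X_p(\Omega)),\qquad
E\mapsto\|f\|^q_{Y_q(E)}\quad(f\in Y_q(\Omega))
$$
are countably additive, and $Y_q(\Omega)$ is closed under multiplication by
each $\chi_E$. Finally, $\Pol\subset X_p(\Omega)$ is a subspace of dimension
$r_0<\infty$ on which the seminorm vanishes. A finite partition $T$ of $\Omega$
defines the subspace
$$
\mathcal S_T=\Bigl\{\sum_{R\in T}g_R\chi_R:\ g_R\in\Pol\Bigr\}\subset
Y_q(\Omega),\qquad \dim\mathcal S_T\le r_0|T|.
$$

\begin{Sup}\label{a1}
The tree $\A$ is partitioned into subtrees $\A_{t,i}$ with $t\in\Z_+$ and
$i\in\hat J_t$, where $\hat J_t$ may be empty. For every vertex $\xi_*$ there is
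a continuous linear projection $P_{\xi_*}:Y_q(\Omega)\to\Pol$ such that
\begin{equation}\label{glob}
\|f-P_{\xi_*}f\|^q_{Y_q(\Omega_\D)}\le
c\sum_{t,i}2^{(1-q/p)t}\|f\|^q_{X_p(\Omega_{\D\cap\A_{t,i}})}
\end{equation}
for all $f\in X_p(\Omega)$ and all subtrees $\D$ with root $\xi_*$.
\end{Sup}

We call $\A_{t,i}$ a block of level $t$ and write $t(\xi)=t$ for its vertices.

\begin{Sup}\label{a2}
There are $\delta_*>0$, $c_2\ge1$ and partitions $T_m(\xi)$ of $\hat F(\xi)$
$(\xi\in\A$, $m\in\Z_+)$ such that:
\begin{enumerate}
\item $|T_m(\xi)|\le c_22^m$;
\item for $E\in T_m(\xi)$ and $f\in X_p(\Omega)$ there is $P_Ef\in\Pol$ with
\begin{equation}\label{loc}
\|f-P_Ef\|_{Y_q(E)}\le c_2\,2^{-\delta_*m}\,2^{(1/q-1/p)t(\xi)}\|f\|_{X_p(E)};
\end{equation}
\item each member of $T_m(\xi)$ meets at most $c_2$ members of $T_{m+1}(\xi)$ in
a set of positive measure.
\end{enumerate}
\end{Sup}

\begin{Sup}\label{a3}
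For some $b>0$ and all $t$, the number $\nu_t$ of vertices with $t(\xi)=t$ is
at most $2^{b2^t}$.
\end{Sup}

Assumptions 1--3 of \cite{V} imply these. Indeed, our $T_m(\xi)$ is the
partition $T_{m,1}(\hat F(\xi))$ of \cite{V}. The bound assumed there is
$\nu_t\le c_32^{\gamma_*2^t}\psi_*(2^{2^t})$, where $\psi_*$ is absolutely
continuous and $y\psi_*'(y)/\psi_*(y)\to0$. Integrating $\psi_*'/\psi_*$ gives
$\psi_*(y)\le C(\psi_*)y$ for $y\ge2$, so Assumption \ref{a3} holds with
$b=b(c_3,\gamma_*,\psi_*)$. We shall not need the further requirements of
\cite{V} that $p>1$ and that consecutive blocks have consecutive levels.

Let $\hat X_p(\Omega)=\{f-P_{\xi_0}f:\ f\in X_p(\Omega)\}$, and let $I$ be its
embedding into $Y_q(\Omega)$. In this section $\lesssim$ denotes an inequality
up to a factor that depends only on
$\mathfrak Z_0=(p,q,r_0,c,c_1,c_2,\delta_*,b)$.

\begin{Trm}\label{main}
Under Assumptions \ref{a1}--\ref{a3},
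$$
e_n\bigl(I:\hat X_p(\Omega)\to Y_q(\Omega)\bigr)\lesssim n^{\frac1q-\frac1p},
\qquad n\in\N.
$$
\end{Trm}

We need Temlyakov's inequality in the following form.

\begin{trma}[see \cite{T98}]\label{tem}
Let $Y$ be a real normed space, $0<\alpha\le1$, $a\ge1$ and $K\subset aB_Y$.
Suppose that for every $n\in\N$ there is a family $\mathcal L_n$ of at most
$2^{an}$ subspaces of dimension at most $an$ such that each $f\in K$ is within
$an^{-\alpha}$ of a point of some $L\in\mathcal L_n$. Then
$e_n(K)\le C(a)n^{-\alpha}$ for all $n$.
\end{trma}

\begin{proof}
Put $\varepsilon_k=a2^{-\alpha k}$, and let $N_k$ be the least number of balls
of radius $2\varepsilon_k$ that cover $K$. Then $N_0=1$. Let $k\ge1$, and take a
ball with centre $y$ and radius $2\varepsilon_{k-1}\le4\varepsilon_k$. Every
$f\in K$ in this ball is within $\varepsilon_k$ of a point of one of the sets
$L\cap(y+5\varepsilon_kB_Y)$, $L\in\mathcal L_{2^k}$. Such a set lies in a ball
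of $L$ of radius $10\varepsilon_k$. By comparing volumes, it has an
$\varepsilon_k$-net of at most $21^{\dim L}\le2^{5a2^k}$ points. Hence
$N_k\le2^{6a2^k}N_{k-1}$, and so $N_k\le2^{12a2^k}$.

If $12a2^k\le n-1<24a2^k$ for some $k\ge0$, this gives
$e_n(K)\le2\varepsilon_k\le C(a)n^{-\alpha}$. If $n-1<12a$, use $e_n(K)\le a$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Let $K$ be the unit ball of $\hat X_p(\Omega)$. For $f\in K$ we have
$P_{\xi_0}f=0$, so \eqref{glob} with $\D=\A$ and the inequality $p<q$ give
$\|f\|^q_{Y_q(\Omega)}\le c$.

Fix $n\in\N$ and $f\in K$, and put $\mu(E)=\|f\|^p_{X_p(E)}$. This is a measure
with $\mu(\Omega)\le1$. All errors will be estimated by the implication
\begin{equation}\label{key}
0\le x\le 2^t/n\quad\Longrightarrow\quad
2^{(1-q/p)t}x^{q/p}\le n^{1-q/p}x .
\end{equation}

{\bf Step 1. Cutting the tree.} Call a subtree $\D$ of a block of level $t$
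\emph{heavy} if $\mu(\Omega_\D)>2^t/n$. This forces $2^t<n$, so there are
finitely many heavy trees. List them so that the distances of their roots from
$\xi_0$ do not increase. Go through the list, and keep each tree that is
disjoint from all those kept before it. Let $W$ be the set of roots of the kept
trees. These trees are heavy and disjoint, so
\begin{equation}\label{costW}
\sum_{\xi\in W}2^{t(\xi)}\le n .
\end{equation}
Every heavy tree contains a vertex of $W$. Indeed, it meets a kept tree
(possibly itself) whose root is at least as far from $\xi_0$ as its own, and
two intersecting subtrees both contain the farther of their roots.\footnote{This
is the classical greedy argument for piercing a family of subtrees; cf.\
\cite{A}.}

Now delete $W$ from $\A$. The root of each remaining component is $\xi_0$ or a
child of a vertex of $W$, so there are at most $1+c_1|W|$ components. Let $\D$
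be a component, with root $\xi_*$. Each non-empty set $\D\cap\A_{t,i}$ is a
subtree that misses $W$, and therefore it is not heavy. By \eqref{glob} and
\eqref{key},
\begin{equation}\label{errW}
\|f-P_{\xi_*}f\|^q_{Y_q(\Omega_\D)}\le c\,n^{1-q/p}\mu(\Omega_\D).
\end{equation}

{\bf Step 2. Subdividing the sets $\hat F(\xi)$, $\xi\in W$.} A \emph{cell} is a
triple $(\xi,m,E)$ with $E\in T_m(\xi)$. Let $H$ be the set of cells such that
$$
\xi\in W\qquad\text{and}\qquad 2^{-p\delta_*m}\mu(E)>2^{t(\xi)}/n .
$$
For a fixed $m$ the sets $E$ of distinct cells are disjoint. Hence
\begin{equation}\label{costH}
\sum_{(\xi,m,E)\in H}(m+1)2^{t(\xi)}\le
n\sum_{m\ge0}(m+1)2^{-p\delta_*m}\lesssim n .
\end{equation}
In particular, $H$ is finite.

For $\xi\in W$ put $G_0=\hat F(\xi)$ and
$G_{m+1}=G_m\cap\bigcup\{E:\ (\xi,m,E)\in H\}$. Call $G_m\cap E$ a \emph{piece}
if it has positive measure, $E\in T_m(\xi)$ and $(\xi,m,E)\notin H$. The pieces
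with a given $m$ partition $G_m\setminus G_{m+1}$, and $G_m$ is empty for large
$m$. So the pieces partition $\hat F(\xi)$. On a piece, \eqref{loc} and
\eqref{key} give
\begin{equation}\label{errH}
\|f-P_Ef\|^q_{Y_q(G_m\cap E)}\le\|f-P_Ef\|^q_{Y_q(E)}\le
c_2^q\,n^{1-q/p}\,2^{-p\delta_*m}\mu(E).
\end{equation}
For each $\xi\in W$, at most $c_2$ pieces have $m=0$. If $G_m\cap E$ is a piece
and $m\ge1$, then ${\rm mes}(E\cap E')>0$ for some $(\xi,m-1,E')\in H$. By
condition 3 of Assumption \ref{a2}, there are therefore at most $c_2(|W|+|H|)$
pieces altogether.

{\bf Step 3. Counting.} The sets $\Omega_\D$ of Step 1 and the pieces of Step 2
form a partition $T$ of $\Omega$. By \eqref{costW} and \eqref{costH} we have
$|T|\lesssim n$, so $\dim\mathcal S_T\lesssim n$. Let $g\in\mathcal S_T$ be
equal to $P_{\xi_*}f$ on each $\Omega_\D$ and to $P_Ef$ on each piece
$G_m\cap E$. Adding up \eqref{errW} and \eqref{errH}, we get
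$$
\|f-g\|^q_{Y_q(\Omega)}\le
n^{1-q/p}\Bigl(c+c_2^q\sum_{m\ge0}2^{-p\delta_*m}\Bigr)\lesssim n^{1-q/p}.
$$

The partition $T$ is determined by $W$ and $H$. To count the possibilities,
give a vertex $\xi$ the price $2^{t(\xi)}$ and a cell $(\xi,m,E)$ the price
$(m+1)2^{t(\xi)}$. Prices are positive integers. At most $2^{bk}$ vertices have
price $k$. A cell of price $k$ has $m<k$ and $2^{t(\xi)}=k/(m+1)$, so there are
at most $k\cdot2^{bk}\cdot c_22^k$ such cells. Thus at most $C_0^k$ objects have
price $k$, where $C_0=C_0(b,c_2)\ge1$.

By \eqref{costW} and \eqref{costH}, the total price of $W\cup H$ does not exceed
an integer $N\lesssim n$ that is independent of $f$. Write $W\cup H$ as a list.
Its prices form one of the $2^N$ sequences of positive integers with sum at
most $N$, and each such sequence comes from at most $C_0^N$ lists. Hence at most
$(2C_0)^N$ subspaces $\mathcal S_T$ occur as $f$ ranges over $K$.

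Theorem \ref{tem} now applies with $\alpha=\frac1p-\frac1q$ and
$a=a(\mathfrak Z_0)$.
\end{proof}

\begin{Rem}\label{atoms}
If every $\hat F(\xi)$ is an atom, Assumption \ref{a2} can be omitted, as in
\cite[Remark 1]{V}. Skip Step 2, take $H=\varnothing$, and include the sets
$\hat F(\xi)$, $\xi\in W$, in $T$. On these sets allow all of
$Y_q(\hat F(\xi))$, which has dimension at most one, and take $g=f$.

Note also that the space $X_p$ entered the proof only through $\mu$. The proof
applies to any bounded set $K\subset Y_q(\Omega)$ such that each $f\in K$ has a
measure $\mu$ with $\mu(\Omega)\le1$ and approximants from $\Pol$ satisfying
\eqref{glob} and \eqref{loc} with $\mu(\cdot)^{1/p}$ in place of
$\|f\|_{X_p(\cdot)}$. The constant then depends on the radius of $K$ as well.
\end{Rem}

\begin{Rem}
The number $r_0$ is not in the list of parameters in \cite{V}, but it enters the
proof there through Lemma 5, and it is listed in \cite{V0}. It cannot be
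dropped. Take a one-vertex tree, and let $\Omega$ consist of $r_0$ copies of
$[0,1]$. Let $Y_q=L_q$ and $\|f\|_{X_p(E)}=\|f'\|_{L_p(E)}$, and let $\Pol$
consist of the functions that are constant on each copy. Cut all copies
simultaneously into equal intervals and approximate by averages. The
assumptions then hold with constants independent of $r_0$. The $r_0$ functions
equal to $x-\frac12$ on one copy and to $0$ on the others are at least
$\frac14$ apart, so $e_n(I)\ge\frac18$ whenever $2^{n-1}<r_0$.
\end{Rem}

\section{Particular cases}

Let $u,w:\A\to(0,\infty)$. Fix $y_0\ge2$ and $m_*\in\N$, and put
$y(\xi)=y_0+m_*\rho(\xi_0,\xi)$. From now on the constants in $\lesssim$ may
also depend on $y_0$, $m_*$ and the data of the next assumption. The notation
$\asymp$ means that $\lesssim$ holds in both directions.

\begin{Supp}\label{aA}
There are $\theta\ge0$, $\gamma\in\R$ and an absolutely continuous function
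$\tau>0$ with $y\tau'(y)/\tau(y)\to0$ as $y\to\infty$ such that
\begin{equation}\label{growth}
|\{\xi\ge\eta:\ y(\xi)=z\}|\lesssim
2^{\theta(z-y)}\frac{y^\gamma\tau(y)}{z^\gamma\tau(z)}
\quad\text{for }\eta\in\A,\ y=y(\eta),\ z\in y+m_*\Z_+ .
\end{equation}
Moreover, one of the following holds, with $y=y(\xi)$.
\begin{enumerate}
\item[(a)] $\theta>0$, $u(\xi)\asymp2^{\kappa y}y^{-\alpha_u}$ and
$w(\xi)\asymp2^{-\kappa y}y^{-\alpha_w}$. Here either $\kappa q>\theta$ and
$\alpha_u+\alpha_w=\frac1p-\frac1q$, or $\kappa q=\theta$,
$\alpha_u+\alpha_w=\frac1p$ and $\alpha_wq+\gamma>1$.
\item[(b)] $\theta=0$,
$u(\xi)\asymp2^{\kappa y}y^{\alpha_*}(\log y)^{-\lambda_u}$ and
$w(\xi)\asymp2^{-\kappa y}y^{-\alpha_*}(\log y)^{-\lambda_w}$. Here $\kappa>0$
and $\lambda_u+\lambda_w=\frac1p-\frac1q$.
\end{enumerate}
\end{Supp}

Cases (a) and (b) cover Assumptions C and D of \cite{V}. The comparison with an
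auxiliary tree required in condition 5 of Assumption C will not be needed.

Put $t(\xi)=\lfloor\log y(\xi)\rfloor$ in case (a) and
$t(\xi)=\lfloor\log\log y(\xi)\rfloor$ in case (b). As the blocks $\A_{t,i}$ we
take the components of the sets $\{\xi:\ t(\xi)=t\}$. Integrating $\tau'/\tau$
gives $(z/y)^{-\varepsilon}\lesssim\tau(z)/\tau(y)\lesssim(z/y)^\varepsilon$ for
$2\le y\le z$ and each fixed $\varepsilon>0$. Summing \eqref{growth} with
$\eta=\xi_0$ over the values of $z$ that belong to level $t$, we obtain
Assumption \ref{a3}.

For a sufficiently small fixed $\varepsilon>0$ we have
\begin{gather}
u(\eta)\lesssim2^{-\varepsilon\rho(\eta,\xi)}u(\xi)\qquad(\eta\le\xi),
\label{geo}\\
u^q(\eta)\sum_{\xi\ge\eta}2^{\varepsilon(t(\xi)-t(\eta))}w^q(\xi)\lesssim
2^{(1-q/p)t(\eta)}.\label{tail}
\end{gather}
The first bound holds because $\kappa>0$. For the second, put $y=y(\eta)$ and
note that $2^{t(\xi)-t(\eta)}\lesssim y(\xi)/y$. By \eqref{growth}, the left
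side of \eqref{tail} is at most a constant times
$$
u^q(\eta)w^q(\eta)\sum_{z\in y+m_*\Z_+}2^{-(\kappa q-\theta)(z-y)}(z/y)^\beta ,
$$
where $\beta=2\varepsilon-\alpha_wq-\gamma$ in case (a) and $\beta$ is some
constant in case (b). If $\kappa q>\theta$, the sum is $\lesssim1$ and
$u^q(\eta)w^q(\eta)\asymp2^{(1-q/p)t(\eta)}$. If $\kappa q=\theta$, then
$\beta<-1$, the sum is $\lesssim y$, and $u^q(\eta)w^q(\eta)\asymp y^{-q/p}$.
This proves \eqref{tail}.

The next lemma replaces Lemmas 7 and 8 of \cite{V}. Its proof combines
Hedberg's device \cite{H} of bounding a sum by a maximal term with the weighted
H\"older inequality that is also used in \cite{V}.

\begin{Lem}\label{hardy}
Under Assumption \ref{aA}, for every subtree $\D$ with root $\xi_*$ and every
$x:\D\to[0,\infty)$,
$$
\sum_{\xi\in\D}w^q(\xi)\Bigl(\sum_{\xi_*\le\eta\le\xi}u(\eta)x(\eta)\Bigr)^q
\lesssim\sum_{t,i}2^{(1-q/p)t}\|x\|^q_{l_p(\D\cap\A_{t,i})}.
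$$
\end{Lem}

\begin{proof}
On $\D\cap\A_{t,i}$ put $\sigma=\|x\|_{l_p(\D\cap\A_{t,i})}$ and
$\varphi=x^{p/q}\sigma^{1-p/q}$. The sum of $\varphi^q$ over this set equals
$\sigma^q$.

Let $\Pi$ be the part of the path from $\xi_*$ to $\xi$ that lies in one block,
and let $M=\max_\Pi u\varphi$. If $M=0$, then $x=0$ on $\Pi$. Otherwise put
$s=u\sigma/M$ on $\Pi$. From $x\le\sigma$ and
$x=\sigma(\varphi/\sigma)^{q/p}\le\sigma s^{-q/p}$ we get
$ux\le M\min\{s,\,s^{1-q/p}\}$. By \eqref{geo}, each interval $[2^k,2^{k+1})$
contains $s(\eta)$ for only boundedly many $\eta\in\Pi$. Therefore
$$
\sum_\Pi ux\lesssim M\le\Bigl(\sum_\Pi u^q\varphi^q\Bigr)^{1/q}.
$$
The path meets at most one block of each level, and none of level above
$t(\xi)$. So H\"older's inequality gives
$$
\Bigl(\sum_{\xi_*\le\eta\le\xi}u(\eta)x(\eta)\Bigr)^q\lesssim
\sum_{\xi_*\le\eta\le\xi}2^{\varepsilon(t(\xi)-t(\eta))}
u^q(\eta)\varphi^q(\eta).
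$$
Multiply by $w^q(\xi)$, sum over $\xi\in\D$ and apply \eqref{tail}. The result
is $\lesssim\sum_{\eta\in\D}2^{(1-q/p)t(\eta)}\varphi^q(\eta)$, which is the
required bound.
\end{proof}

\begin{Cor}\label{cor}
Let Assumption \ref{aA} hold, and let Assumption \ref{a2} hold with
$u(\xi)w(\xi)$ in place of $2^{(1/q-1/p)t(\xi)}$. Suppose that there are
continuous linear projections $P_{\xi_*}:Y_q(\Omega)\to\Pol$ such that
$$
\|f-P_{\xi_*}f\|_{Y_q(\hat F(\xi))}\le
c_2w(\xi)\sum_{\xi_*\le\eta\le\xi}u(\eta)\|f\|_{X_p(\hat F(\eta))}
$$
for all $\xi\ge\xi_*$ and $f\in X_p(\Omega)$. Then
$e_n(I)\lesssim n^{1/q-1/p}$.
\end{Cor}

\begin{proof}
Lemma \ref{hardy} with $x(\eta)=\|f\|_{X_p(\hat F(\eta))}$ gives \eqref{glob}.
The term $\xi=\eta$ in \eqref{tail} gives \eqref{loc}. Now apply Theorem
\ref{main}.
\end{proof}

The upper estimates for weighted Sobolev spaces on John domains
\cite[Theorems 2 and 3]{V} are obtained by checking these hypotheses. For that
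check we refer to \cite[\S 4]{V}.

\section{Entropy numbers of two-weighted summation operators on a tree}

For $x:\A\to\R$ put $S_{u,w}x(\xi)=w(\xi)\sum_{\eta\le\xi}u(\eta)x(\eta)$. The
next statement contains Theorems 4 and 5 of \cite{V}.

\begin{Trm}
Let $1\le p<q<\infty$, and let Assumption \ref{aA} hold. Then
$$
e_n\bigl(S_{u,w}:l_p(\A)\to l_q(\A)\bigr)\lesssim n^{\frac1q-\frac1p}.
$$
If \eqref{growth} holds with $\asymp$, then so does this estimate.
\end{Trm}

\begin{proof}
Take $\Omega=\A$ with the counting measure, $\hat F(\xi)=\{\xi\}$, $Y_q=l_q$ and
$\Pol=\R w$. Note that $w\in l_q(\A)$ by \eqref{tail}. For
$\|x\|_{l_p(\A)}\le1$ put $f=S_{u,w}x$ and
$\mu(E)=\sum_{\eta\in E}|x(\eta)|^p$. On a subtree with root $\xi_*$,
$$
f(\xi)-w(\xi)\sum_{\eta<\xi_*}u(\eta)x(\eta)=
w(\xi)\sum_{\xi_*\le\eta\le\xi}u(\eta)x(\eta),
$$
and the subtracted function belongs to $\Pol$. So Lemma \ref{hardy} gives
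\eqref{glob} in terms of $\mu$. For $\D=\A$ it also gives
$\|f\|_{l_q(\A)}\lesssim1$. The upper estimate follows by Remark \ref{atoms}.

Now let \eqref{growth} be two-sided, and put $f_\eta=S_{u,w}\chi_{\{\eta\}}$. It
suffices to find $2^n$ of these functions with pairwise distances
$\gtrsim n^{1/q-1/p}$.

In case (a) there are $2^n$ vertices $\eta$ with a common value
$y=y(\eta)\asymp n$. Their functions $f_\eta$ have disjoint supports, and
$$
\|f_\eta\|^q_{l_q(\A)}=u^q(\eta)\sum_{\xi\ge\eta}w^q(\xi)\gtrsim y^{1-q/p}.
$$
To see the last inequality, keep only the term $\xi=\eta$ if $\kappa q>\theta$,
and only the terms with $y(\xi)\le2y$ if $\kappa q=\theta$.

In case (b) every generation of $\A$ is non-empty, so there is a path of $2^n$
vertices starting at $\xi_0$. For $\eta<\eta'$ on this path,
$$
(f_\eta-f_{\eta'})(\eta)=u(\eta)w(\eta)\asymp(\log y(\eta))^{\frac1q-\frac1p}
\gtrsim n^{\frac1q-\frac1p}.\qedhere
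$$
\end{proof}

\end{document}
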